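\documentclass[oneside,final,11pt]{amsart}

\usepackage{amssymb}

\newcommand{\Q}{\mathbb Q}
\newcommand{\St}{\operatorname{St}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\cof}{\operatorname{cof}}
\newcommand{\conc}{{}^\frown}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title{Trivial twisted sums without the countable chain condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that it is consistent that there is a compact Hausdorff space $K$ failing the countable chain condition such that every twisted sum of $c_0$ and $C(K)$ is trivial. Such a space can coexist with $2^\omega<2^{\omega_1}$ and, in a second model, it has weight continuum.
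\end{abstract}

\maketitle

\section{Introduction}

This article has two aims. We show that a compact space $K$ may be very far from separable and still admit only trivial twisted sums of $c_0$ and $C(K)$, and we show that this can happen in models where Martin's Axiom fails badly. The background is the following question of Cabello S\'anchez, Castillo, Kalton and Yost \cite{CCKY}.
\begin{problem}
If $K$ is a nonmetrizable compact Hausdorff space, must there be a nontrivial twisted sum of $c_0$ and $C(K)$?
\end{problem}
Here a {\em twisted sum\/} of $c_0$ and a Banach space $X$ is a short exact sequence $0\to c_0\to Y\to X\to0$ of Banach spaces, and it is {\em trivial\/} if it splits. For metrizable $K$ all twisted sums of $c_0$ and $C(K)$ are trivial, by Sobczyk's Theorem. A topological space has the {\em countable chain condition\/} (ccc) if every family of pairwise disjoint nonempty open sets is countable.

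Correa and Tausk \cite{CT,CTtrees} studied the Problem for Valdivia compacta under the continuum hypothesis (CH), and the spaces that resisted their method all have ccc. Avil\'es, Marciszewski and Plebanek \cite{AMP} later proved that under CH the answer is positive for every $K$. Some of their arguments need only the inequality $2^\omega<2^{\omega_1}$ (see \cite[Section~4]{AMP}). In the other direction, Marciszewski and Plebanek \cite{MP} showed that under Martin's Axiom and $\neg$CH the cube $2^{\omega_1}$ is a counterexample, as are certain scattered spaces (see also \cite{CTlep}).

All of those counterexamples are separable and rely on Martin's Axiom. For spaces of weight $\omega_1$ something close to separability is necessary: by a theorem essentially due to Kubi\'s (\cite[Theorem~2.8]{MP}), a counterexample of that weight carries a strictly positive measure, and so it has ccc. Under Martin's Axiom, a scattered counterexample of finite height must be separable \cite{Correa}. These facts suggest two ways of repairing the Problem. One might hope for a positive answer in ZFC for nonseparable spaces, or at least for spaces without ccc. One might also hope that $2^\omega<2^{\omega_1}$ gives a positive answer for all spaces.

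\smallskip

We refute both statements at once. By Theorem~\ref{thm:main}, it is consistent with $2^\omega<2^{\omega_1}$ that there is a compact space $K$ of weight $\omega_2$, with uncountably many isolated points, such that every twisted sum of $c_0$ and $C(K)$ is trivial. In this model all the cardinal invariants of Cicho\'n's diagram are equal to $\omega_1$. The space $C(K)$ contains $c_0(\omega_1)$ and admits no injective operator into $\ell_\infty/c_0$. By the theorem of Kubi\'s, the weight $\omega_2$ is the least possible. In a further extension we obtain such a space with weight $2^\omega$, so that \cite[Problem~1.2]{AMP}, which asks for a consistent counterexample of weight at least $2^\omega$, has a positive answer even among spaces without ccc. We do not know whether a counterexample can have weight strictly greater than $2^\omega$.

The idea is to work with Banach spaces that are not the union of an increasing $\omega_1$-sequence of proper closed subspaces. After a forcing iteration of length $\omega_1$, every operator from such a space into $\ell_\infty/c_0$ already belongs to an intermediate model. This has two effects. The operator cannot detect isolated points whose position is chosen later in the iteration, and there is still time to add a lifting for it.

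\smallskip

The article is organized as follows. Section~\ref{sec:exhaustions} introduces this class of Banach spaces. Section~\ref{sec:liftings} describes how operators into $\ell_\infty/c_0$ behave under forcing. The counterexample is obtained in Section~\ref{sec:counterexample}, which ends with the construction of the Boolean algebra on which it is based.

\section{Exhaustions of Banach spaces}\label{sec:exhaustions}

Banach spaces are real, operators are linear and bounded, and compact spaces are Hausdorff. We write $w(K)$ for the weight of $K$ and $[a]$ for the class in $\ell_\infty/c_0$ of a sequence $a\in\ell_\infty$. Our forcing terminology follows \cite{Kunen}.

\begin{defin}
An {\em exhaustion\/} of a Banach space $X$ is an increasing family $(X_\alpha)_{\alpha\in\omega_1}$ of closed subspaces whose union is $X$. We call $X$ {\em steady\/} if every exhaustion of $X$ has a member equal to $X$.
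\end{defin}
Separable spaces are steady, while spaces of density $\omega_1$ are not. Closely related conditions were studied by G{\l}odkowski and Koszmider \cite{GK} in connection with coverings by hyperplanes.

\begin{lem}\label{thm:products}
Let $E$ and $F$ be steady closed subspaces of a Banach algebra. Then the closed linear span $Y$ of $\{xy:x\in E,\ y\in F\}$ is steady.
\end{lem}
\begin{proof}
Let $(Y_\alpha)_{\alpha\in\omega_1}$ be an exhaustion of $Y$. For fixed $x\in E$, the spaces $\{y\in F:xy\in Y_\alpha\}$ form an exhaustion of $F$, so that $xF\subset Y_\alpha$ for some $\alpha$. Hence the spaces $\{x\in E:xF\subset Y_\alpha\}$ form an exhaustion of $E$. One of them equals $E$, and the corresponding $Y_\alpha$ equals $Y$.
\end{proof}

\begin{cor}\label{thm:generated}
A Banach algebra generated by countably many steady closed subspaces is steady. In particular, if $Z$ is compact and $C(Z)$ is steady, then $C(Z\times2^\omega)$ is steady.
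\end{cor}
\begin{proof}
Countable subsets of $\omega_1$ are bounded, so the closed linear span of countably many steady subspaces is steady. Now apply Lemma~\ref{thm:products} to each finite product of the given subspaces. The algebra $C(Z\times2^\omega)$ is generated by a copy of $C(Z)$ and a copy of the separable space $C(2^\omega)$.
\end{proof}

\begin{rem}\label{thm:diagonal}
Suppose that $C(Z)$ is steady and let $(x_\alpha,y_\alpha)$, $\alpha\in\omega_1$, be pairs of distinct points of $Z$. The proper subspaces
\[\big\{g\in C(Z):\text{$g(x_\beta)=g(y_\beta)$, for all $\beta\ge\alpha$}\big\},\quad\alpha\in\omega_1,\]
cannot cover $C(Z)$, so some continuous function separates uncountably many of the pairs. Thus $Z$ has a small diagonal in the sense of Hu\v sek \cite{Husek}. It follows that $Z$ is metrizable under CH \cite{JS} and under the Proper Forcing Axiom \cite{DP}. This is why the nonmetrizable example that we need as a tool will be obtained by forcing.
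\end{rem}

\section{Liftings and forcing}\label{sec:liftings}

A {\em lifting\/} of an operator $T:X\to\ell_\infty/c_0$ is an operator $L:X\to\ell_\infty$ with $Tx=[Lx]$, for all $x\in X$. We use the following well-known criterion (see \cite[Theorem~3.1]{AMP}).
\begin{teo}\label{thm:criterion}
Every twisted sum of $c_0$ and a Banach space $X$ is trivial if and only if every operator $T:X\to\ell_\infty/c_0$ has a lifting.\qed
\end{teo}

Since we will move between models of set theory, it is convenient to describe compact spaces through Boolean algebras. We identify a Boolean algebra $\mathfrak B$ with the algebra of clopen subsets of its Stone space $\St(\mathfrak B)$, and we abbreviate $C\big(\St(\mathfrak B)\big)$ by $C(\mathfrak B)$. If $\mathfrak F$ is a subalgebra of $\mathfrak B$, then $C(\mathfrak F)$ is regarded as a subspace of $C(\mathfrak B)$. Let $S(\mathfrak B)$ be the normed $\Q$-vector space of rational linear combinations of characteristic functions of elements of $\mathfrak B$. This space is the same in every model containing $\mathfrak B$, and in each such model $C(\mathfrak B)$ is its completion. The spaces $C(\mathfrak B)$ and $\ell_\infty/c_0$ of a smaller model sit isometrically inside those of a larger one.

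\begin{defin}
An operator $T:C(\mathfrak B)\to\ell_\infty/c_0$ is {\em coded\/} in a model $M$ if there is a map $\psi:S(\mathfrak B)\to\ell_\infty$ belonging to $M$ such that $Tg=[\psi(g)]$, for all $g\in S(\mathfrak B)$.
\end{defin}

\begin{prop}\label{thm:capture}
Assume that $C(\mathfrak B)$ is steady in a model $V_0$. Let $(\mathbb P_\alpha)_{\alpha\le\omega_1}$ be a finite support iteration of ccc forcings in $V_0$ and let $(V_\alpha)_{\alpha\le\omega_1}$ be the chain of extensions given by a generic filter. Then, in $V_{\omega_1}$, every operator $T:C(\mathfrak B)\to\ell_\infty/c_0$ is coded in $V_\alpha$, for some $\alpha\in\omega_1$.
\end{prop}
\begin{proof}
We may assume that $T$ has a name $\dot T$ which every condition forces to be an operator of norm at most $1$. Work in $V_0$ and set $X=C(\mathfrak B)$. Let $X_\alpha$ be the set of those $g\in X$ for which there is a $\mathbb P_\alpha$-name $\tau$ for an element of $\ell_\infty$ such that $\mathbb P_{\omega_1}$ forces $\dot Tg=[\tau]$. These sets form an increasing family of linear subspaces. Their union is $X$, because $\mathbb P_{\omega_1}$ is ccc and so a real has a name involving only countably many conditions.

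We check that $X_\alpha$ is closed. Let $g_n\in X_\alpha$ converge to $g$, with $\Vert g_{n+1}-g_n\Vert\le2^{-n}$, and choose corresponding names $\tau_n$. The sequence $(\tau_n)_{n\in\omega}$ belongs to $V_0$, and $\mathbb P_\alpha$ forces $\Vert[\tau_{n+1}]-[\tau_n]\Vert\le2^{-n}$. Hence there is a $\mathbb P_\alpha$-name $\tau$ such that $[\tau_n]$ is forced to converge to $[\tau]$. This name shows that $g\in X_\alpha$.

By steadiness, $X=X_\alpha$ for some $\alpha$. Choose in $V_0$ a witnessing $\mathbb P_\alpha$-name for each $g\in S(\mathfrak B)$. Evaluating these names gives the required map $\psi\in V_\alpha$.
\end{proof}

Next we add a lifting for a given operator when $\St(\mathfrak B)$ is separable. The forcing is modeled on the one in \cite[Section~4]{MP}. There the countable chain condition is derived from a local extension property of $\mathfrak B$, which we avoid by a pressing down argument.

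Let $D$ be a countable dense subset of $\St(\mathfrak B)$ and let $\mathcal M(D)$ be the countable set of measures of norm at most $4$ that are rational linear combinations of the point masses $\delta_d$, $d\in D$. If $\mathfrak F$ is a finite subalgebra of $\mathfrak B$, then every atom of $\mathfrak F$ meets $D$. Therefore every functional on $C(\mathfrak F)$ of norm at most $3$ is a norm limit of restrictions of elements of $\mathcal M(D)$.

\begin{defin}
A $\Q$-linear map $\varphi=(\varphi_k)_{k\in\omega}:S(\mathfrak B)\to\ell_\infty$ is {\em admissible\/} if $\Vert[\varphi(g)]\Vert\le\frac12\Vert g\Vert$, for all $g\in S(\mathfrak B)$.
\end{defin}
For a finite subalgebra $\mathfrak F$, each $\varphi_k$ determines a linear functional on $C(\mathfrak F)$. We write $\Vert\cdot\Vert_{\mathfrak F}$ for the norm of $C(\mathfrak F)^*$. This norm is attained on the finitely many $\{-1,1\}$-valued functions, so for admissible $\varphi$ we have $\Vert\varphi_k\Vert_{\mathfrak F}\le1$ for all sufficiently large $k$.

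\begin{prop}\label{thm:lift}
Let $D$ be a countable dense subset of $\St(\mathfrak B)$ and let $\varphi:S(\mathfrak B)\to\ell_\infty$ be admissible. There is a ccc forcing $\mathbb L(\mathfrak B,D,\varphi)$ that adds a sequence $(\nu_k)_{k\in\omega}$ in $\mathcal M(D)$ such that $\nu_k(g)-\varphi_k(g)\to0$, for all $g\in S(\mathfrak B)$.
\end{prop}
\begin{proof}
A condition is a triple $(\sigma,\mathfrak F,\varepsilon)$, where $\sigma$ is a finite sequence in $\mathcal M(D)$, $\varepsilon$ is a positive rational, and $\mathfrak F$ is a finite subalgebra of $\mathfrak B$ with $\Vert\varphi_k\Vert_{\mathfrak F}\le1$ for all $k\in\omega\setminus\dom\sigma$. A condition $(\sigma',\mathfrak F',\varepsilon')$ extends $(\sigma,\mathfrak F,\varepsilon)$ if $\sigma\subset\sigma'$, $\mathfrak F\subset\mathfrak F'$, $\varepsilon'\le\varepsilon$ and
\[\Vert\sigma'(k)-\varphi_k\Vert_{\mathfrak F}\le\varepsilon,\quad\text{for all $k\in\dom\sigma'\setminus\dom\sigma$}.\]
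By approximating $\varphi_k$ on $C(\mathfrak F)$ we can lengthen $\sigma$ as much as we wish. So a condition has extensions with any prescribed finite $\mathfrak F'\supset\mathfrak F$ and any positive rational $\varepsilon'\le\varepsilon$. The union of the first coordinates in a generic filter is then a sequence as in the statement.

To verify ccc, take conditions $p_\alpha=(\sigma_\alpha,\mathfrak F_\alpha,\varepsilon)$, $\alpha\in\omega_1$, which we may assume to have the same $\varepsilon$. Let $\mathfrak C_\alpha$ be the countable algebra generated by $\bigcup_{\beta<\alpha}\mathfrak F_\beta$. Let $\alpha$ be a nonzero limit ordinal. The unit sphere of $C(\mathfrak F_\alpha)$ is compact, so there is a finite subalgebra $\mathfrak G_\alpha$ of $\mathfrak C_\alpha$ such that
\begin{equation}\label{eq:dist}
\operatorname{dist}\big(x,C(\mathfrak G_\alpha)\big)\le\operatorname{dist}\big(x,C(\mathfrak C_\alpha)\big)+\tfrac\varepsilon4\Vert x\Vert,\quad\text{for all $x\in C(\mathfrak F_\alpha)$}.
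\end{equation}
Each $\mathfrak G_\alpha$ is contained in some $\mathfrak C_\beta$ with $\beta<\alpha$. By the Pressing Down Lemma, $\mathfrak G_\alpha$ equals a fixed algebra $\mathfrak G$ for uncountably many $\alpha$. For each of these $\alpha$, extend $p_\alpha$ to a condition whose algebra contains $\mathfrak G$. Choose two such ordinals $\beta<\alpha$ for which the extensions have the same first coordinate $\sigma$, and let $\mathfrak H$ be the algebra generated by $\mathfrak F_\alpha\cup\mathfrak F_\beta$.

Fix $k\in\omega\setminus\dom\sigma$. Then $\varphi_k$ has norm at most $1$ on $C(\mathfrak F_\alpha)+C(\mathfrak G)$ and on $C(\mathfrak F_\beta)+C(\mathfrak G)$. Given $x\in C(\mathfrak F_\alpha)$ and $y\in C(\mathfrak F_\beta)$, use \eqref{eq:dist} to find $g\in C(\mathfrak G)$ with $\Vert x-g\Vert\le\Vert x+y\Vert+\frac\varepsilon4\Vert x\Vert$. We get
\[\vert\varphi_k(x+y)\vert\le\Vert x-g\Vert+\Vert g+y\Vert\le2\Vert x-g\Vert+\Vert x+y\Vert\le3\Vert x+y\Vert+\tfrac\varepsilon2\Vert x\Vert.\]
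Apply the Hahn--Banach Theorem to the subspace of pairs $(x+y,x)$ in $C(\mathfrak H)\times C(\mathfrak H)$, normed by $3\Vert u\Vert+\frac\varepsilon2\Vert v\Vert$. This gives functionals $\nu,\nu'$ on $C(\mathfrak H)$ with $\Vert\nu\Vert\le3$, $\Vert\nu'\Vert\le\frac\varepsilon2$ and
\[\varphi_k(x+y)=\nu(x+y)+\nu'(x).\]
Thus $\nu$ agrees with $\varphi_k$ on $C(\mathfrak F_\beta)$ and $\Vert\nu-\varphi_k\Vert_{\mathfrak F_\alpha}\le\frac\varepsilon2$. Pick $\sigma'(k)\in\mathcal M(D)$ with $\Vert\sigma'(k)-\nu\Vert_{\mathfrak H}\le\frac\varepsilon2$. If $\sigma$ is prolonged in this way to a sufficiently long sequence $\sigma'$, then $(\sigma',\mathfrak H,\varepsilon)$ is a condition extending both $p_\alpha$ and $p_\beta$.
\end{proof}

\section{The counterexample}\label{sec:counterexample}

This section contains the proof of our main result. We denote by $\cof(\mathcal N)$ the cofinality of the ideal of Lebesgue null sets, which is the largest invariant in Cicho\'n's diagram.

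\begin{teo}\label{thm:main}
If ZFC is consistent, then each of the statements
\begin{itemize}
\item[(I)] $2^\omega<2^{\omega_1}$ and $\cof(\mathcal N)=\omega_1$;
\item[(II)] $2^\omega=\omega_2$,
\end{itemize}
is consistent with ZFC together with the existence of a compact space $K$ such that:
\begin{itemize}
\item[(a)] $w(K)=\omega_2$;
\item[(b)] $K$ has uncountably many isolated points;
\item[(c)] every twisted sum of $c_0$ and $C(K)$ is trivial;
\item[(d)] no operator from $C(K)$ to $\ell_\infty/c_0$ is injective.
\end{itemize}
\end{teo}

The starting point is the following lemma, whose proof is deferred to Subsection~\ref{sub:construction}.
\begin{lem}\label{thm:algebra}
If ZFC is consistent, then it is consistent that there is an algebra $\mathfrak A$ of subsets of $\omega_1$, with $\vert\mathfrak A\vert\le\omega_2$, such that:
\begin{itemize}
\item[(i)] $\mathfrak A$ contains all finite sets;
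\item[(ii)] every infinite element of $\mathfrak A$ meets $\omega$;
\item[(iii)] $C(\mathfrak A)$ is steady.
\end{itemize}
\end{lem}

Let $V_0$ be a model containing such an algebra $\mathfrak A$, and let $\mathfrak B$ be the free product of $\mathfrak A$ and the clopen algebra of $2^\omega$. By Corollary~\ref{thm:generated}, $C(\mathfrak B)$ is steady in $V_0$.

In every extension of $V_0$ we have $\St(\mathfrak B)=\St(\mathfrak A)\times2^\omega$. By (i), the ordinals in $\omega_1$ can be identified with the isolated points of $\St(\mathfrak A)$. By (ii), every other point belongs to the closure $\overline\omega$ of $\omega$. Given $\alpha\le\omega_1$ and a sequence $(c_\beta)_{\beta<\alpha}$ in $2^\omega$, set
\begin{align*}
K_\alpha&=(\overline\omega\times2^\omega)\cup\big\{(\beta,c_\beta):\omega\le\beta<\alpha\big\},\\
D_\alpha&=(\omega\times Q)\cup\big\{(\beta,c_\beta):\omega\le\beta<\alpha\big\},
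\end{align*}
where $Q\subset2^\omega$ is the set of eventually zero sequences. The complement of $K_\alpha$ in $\St(\mathfrak B)$ is a union of open subsets of the clopen sets $\{\beta\}\times2^\omega$, so $K_\alpha$ is compact. The points $(\beta,c_\beta)$, $\omega\le\beta<\alpha$, are isolated in $K_\alpha$, and $D_\alpha$ is dense in $K_\alpha$. The clopen algebra of $K_\alpha$ is therefore
\[\mathfrak B_\alpha=\mathfrak B/\{b\in\mathfrak B:b\cap D_\alpha=\emptyset\},\]
which is the same in every model containing $\mathfrak A$ and $(c_\beta)_{\beta<\alpha}$.

We define over $V_0$ a finite support iteration of length $\omega_1$, with intermediate models $V_\alpha$, together with points $c_\alpha\in2^\omega\cap V_{\alpha+1}$. The model $V_{\alpha+1}$ is obtained from $V_\alpha$ by the following three ccc forcings, performed in succession:
\begin{enumerate}
\item a finite support iteration of the forcings $\mathbb L(\mathfrak B_\alpha,D_\alpha,\varphi)$, where $\varphi$ runs over all admissible maps $S(\mathfrak B_\alpha)\to\ell_\infty$ in $V_\alpha$;
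\item the forcing that adds $\kappa_\alpha^+$ Cohen reals, where $\kappa_\alpha$ is the cardinality of the continuum in $V_\alpha$; we let $c_\alpha$ be the first of these reals;
\item amoeba forcing, which adds a Borel null set containing all Borel null sets coded in $V_\alpha$ (see \cite{BJ}).
\end{enumerate}
Each iterand in (1) is ccc in the model where it is used, because the hypotheses of Proposition~\ref{thm:lift} persist in extensions. Hence cardinals are preserved. Set $W=V_{\omega_1}$ and, in $W$, let $K=K_{\omega_1}$. For $\omega\le\beta<\omega_1$, let $e_\beta\in C(K)$ be the characteristic function of the isolated point $(\beta,c_\beta)$.

\begin{lem}\label{thm:key}
In $W$, let $T:C(K)\to\ell_\infty/c_0$ be an operator with $\Vert T\Vert\le\frac12$. Then there exist $\alpha\in\omega_1$ and a sequence $(\nu_k)_{k\in\omega}$ in $\mathcal M(D_\alpha)$ such that $Tg=\big[\big(\nu_k(g)\big)_{k\in\omega}\big]$, for all $g\in C(K)$.
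\end{lem}
\begin{proof}
Let $\widetilde T:C(\mathfrak B)\to\ell_\infty/c_0$ be given by $\widetilde Tg=T(g\vert_K)$. By Proposition~\ref{thm:capture}, $\widetilde T$ is coded by a map $\psi\in V_\alpha$, for some infinite $\alpha\in\omega_1$.

We claim that $Te_\beta=0$ for all $\beta\ge\alpha$. For a clopen set $u\subset2^\omega$, the value of $\widetilde T$ at $\chi_{\{\beta\}\times u}$ is $Te_\beta$ if $c_\beta\in u$, and it is zero otherwise. So if $Te_\beta\ne0$, then
\[\big\{u:\psi(\chi_{\{\beta\}\times u})\not\in c_0\big\}\]
is precisely the family of clopen neighborhoods of $c_\beta$. This family belongs to $V_\alpha$, whence $c_\beta\in V_\alpha$. But $c_\beta$ is a Cohen real over $V_\beta\supset V_\alpha$. This contradiction proves the claim.

The functions in $C(K)$ that vanish on $K_\alpha$ form the closed linear span of $\{e_\beta:\beta\ge\alpha\}$. Therefore $Tg=T'(g\vert_{K_\alpha})$, for an operator $T':C(\mathfrak B_\alpha)\to\ell_\infty/c_0$ of norm at most $\frac12$. Every element of $S(\mathfrak B_\alpha)$ is the restriction of an element of $S(\mathfrak B)$, so from $\psi$ we obtain a map in $V_\alpha$ that codes $T'$. Restricting this map to a basis of $S(\mathfrak B_\alpha)$ over $\Q$, chosen in $V_\alpha$, and extending by linearity, we get an admissible map $\varphi\in V_\alpha$ that codes $T'$.

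The forcing $\mathbb L(\mathfrak B_\alpha,D_\alpha,\varphi)$ was used at stage $\alpha$. Let $(\nu_k)_{k\in\omega}$ be the sequence that it added. The operators $T'$ and $g\mapsto\big[\big(\nu_k(g)\big)_{k\in\omega}\big]$ agree on the dense set $S(\mathfrak B_\alpha)$, and hence everywhere.
\end{proof}

\begin{cor}\label{thm:modelI}
In $W$, statement (I) holds and $K$ satisfies conditions (a)--(d) of Theorem~\ref{thm:main}. Moreover, there are at most $2^\omega$ operators from $C(K)$ to $\ell_\infty/c_0$.
\end{cor}
\begin{proof}
Condition (b) is clear, and (c) follows from Lemma~\ref{thm:key} and Theorem~\ref{thm:criterion}. The lemma also shows that every operator annihilates all but countably many $e_\beta$, which gives (d). It gives the bound on the number of operators as well, since each $\mathcal M(D_\alpha)$ is countable. We have $\omega_1\le w(K)\le\vert\mathfrak B\vert\le\omega_2$. If $w(K)$ were $\omega_1$, then $C(K)$ would embed in $\ell_\infty/c_0$ by Parovi\v cenko's Theorem, contrary to (d). This proves (a).

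Every real of $W$ belongs to some $V_\alpha$ with $\alpha\in\omega_1$. Hence the $\omega_1$ null sets added in (3) are cofinal in the null ideal. For the same reason, $2^\omega$ is the supremum of the sequence $(\kappa_\alpha)_{\alpha\in\omega_1}$, which is strictly increasing by (2). So $2^\omega$ has cofinality $\omega_1$, and K\"onig's Theorem yields $2^\omega<(2^\omega)^{\omega_1}=2^{\omega_1}$.
\end{proof}

To obtain the second model we collapse the continuum. The proof that no operator is added follows Silver's classical argument on branches of trees in closed forcing extensions.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{thm:modelI}, only (II) remains. In $W$ we have $2^\omega>\omega_2$. Let $\mathbb C$ be the forcing whose conditions are the partial functions from $\omega_2$ to $2^\omega$ of cardinality at most $\omega_1$. Decreasing sequences in $\mathbb C$ of length less than $\omega_2$ have lower bounds. Thus $\mathbb C$ adds no reals, preserves $\omega_1$ and $\omega_2$, and forces $2^\omega=\omega_2$. Let $\mathfrak D=\mathfrak B_{\omega_1}$, which has cardinality $\omega_2$. In any model, the operators $C(\mathfrak D)\to\ell_\infty/c_0$ correspond to the bounded $\Q$-linear maps $S(\mathfrak D)\to\ell_\infty/c_0$. We claim that $\mathbb C$ adds no such map.

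Suppose that a condition $r$ forces that $\dot T$ is such a map, that it has norm at most $1$, and that it is not in $W$. Each value $\dot Tg$ is decided by a dense set of conditions below $r$. So every extension of $r$ has two extensions that give different values to $\dot Tg$, for some $g\in S(\mathfrak D)$. Splitting in this way at successor levels and taking lower bounds at limit levels, we obtain in $W$ extensions $r_a$ of $r$, for $a\in2^{\omega_1}$, any two of which give different values to some $\dot Tg$. Below each $r_a$, construct a decreasing $\omega_2$-sequence of conditions deciding all the values of $\dot T$. The decided values define in $W$ a $\Q$-linear map $T_a$ of norm at most $1$, since each instance of linearity or boundedness involves finitely many values. The maps $T_a$ are distinct. Hence in $W$ there are at least $2^{\omega_1}$ operators from $C(K)$ to $\ell_\infty/c_0$, contradicting Corollary~\ref{thm:modelI}.

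In the extension by $\mathbb C$, the space $\St(\mathfrak D)$ has weight $\omega_2$ and uncountably many isolated points. By the claim, every operator $C(\mathfrak D)\to\ell_\infty/c_0$ is the continuous extension of an operator of $W$. It therefore annihilates some $e_\beta$, and a lifting from $W$ extends to a lifting of it. So $\St(\mathfrak D)$ satisfies (a)--(d).
\end{proof}

\subsection{Construction of the Boolean algebra}\label{sub:construction}
We now prove Lemma~\ref{thm:algebra}. The algebra will be generated by the traces on $\omega_1$ of the principal lower sets of a generic partial order on $\omega_2$. The method of adding such an order with finite conditions, controlled by a function as in the next definition, is due to Baumgartner and Shelah \cite{BS}; see also \cite{Rabus,BK}.

\begin{defin}\label{thm:Delta}
A {\em $\Delta$-function\/} assigns to each unordered pair of distinct ordinals $\xi,\eta\in\omega_2$ a countable set $f(\xi,\eta)\subset\min\{\xi,\eta\}$, in such a way that every uncountable family of finite subsets of $\omega_2$ has distinct members $a$ and $b$ satisfying, for all $\xi\in a\setminus b$, $\eta\in b\setminus a$ and $\gamma\in a\cap b$:
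\begin{itemize}
\item[($\Delta$1)] if $\gamma<\xi$ and $\gamma<\eta$, then $\gamma\in f(\xi,\eta)$;
\item[($\Delta$2)] if $\gamma<\eta$, then $f(\gamma,\xi)\subset f(\xi,\eta)$;
\item[($\Delta$3)] if $\gamma<\xi$, then $f(\gamma,\eta)\subset f(\xi,\eta)$.
\end{itemize}
\end{defin}
The existence of a $\Delta$-function is consistent relative to ZFC (\cite{BS}; the formulation above is that of \cite[Definition~1.1]{BK}). We work in a model with a fixed $\Delta$-function $f$.

Fix a map $t:\omega_2\to\omega^{<\omega}$ such that $t(\xi)=\emptyset$ if and only if $\xi\in\omega_1$, and such that every nonempty sequence has an unbounded preimage. We call $t(\xi)$ the {\em type\/} of $\xi$. The {\em mass\/} of a sequence $s\in\omega^{<\omega}$ is
\[m(s)=\prod_{i\in\dom s}2^{-s(i)-1},\]
and the mass of an ordinal $\xi$ is $m(\xi)=m\big(t(\xi)\big)$. Countable ordinals have mass $1$, and $m(s\conc j)\to0$ as $j\to\infty$.

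Let $p$ be a finite subset of $\omega_2$ endowed with a partial order $\preceq$. For $x\in p$ and $S\subset p$, let $M_p(x,S)$ be the set of $\preceq$-minimal elements of $\{\xi\in S:x\preceq\xi\}$ and set
\[h_p(x,S)=\sum_{\xi\in M_p(x,S)}m(\xi).\]
This number depends only on the restriction of the order to $S\cup\{x\}$, and it equals $m(x)$ if $x\in S$. Suppose that $S'\subset p$ and that for each $\xi\in S$ with $x\preceq\xi$ there is $\gamma\in S'$ with $x\preceq\gamma\preceq\xi$; this holds, for instance, if $S\subset S'$. Then every element of $M_p(x,S)$ belongs to $M_p(\gamma,S)$ for some $\gamma\in M_p(x,S')$, and so
\begin{equation}\label{eq:through}
h_p(x,S)\le\sum_{\gamma\in M_p(x,S')}h_p(\gamma,S).
\end{equation}

\begin{defin}
A subset $S$ of $p$ is {\em strong\/} in $p$ if $h_p(x,S)<m(x)$, for all $x\in p\setminus S$. It is {\em closed\/} in $p$ if $f(\xi,\eta)\cap p\subset S$, for all distinct $\xi,\eta\in S$. The forcing $\mathbb P$ consists of the finite partially ordered sets $(p,{\preceq_p})$, with $p\subset\omega_2$, such that:
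\begin{enumerate}
\item if $x\prec_py$, then $x<y$ and $t(x)$ is a proper initial segment of $t(y)$;
\item every closed subset of $p$ is strong in $p$.
\end{enumerate}
We set $q\le p$ if $p\subset q$, the order of $q$ restricts to that of $p$, and $p$ is strong in $q$.
\end{defin}
The relation $\le$ is transitive, by \eqref{eq:through}. (The word ``strong'' is borrowed from Hrushovski's amalgamation constructions, where a numerical inequality plays a similar role.)

\begin{lem}\label{thm:ccc}
The forcing $\mathbb P$ is ccc.
\end{lem}
\begin{proof}
Given uncountably many conditions, we may assume that their underlying sets are distinct and form a $\Delta$-system with root $R$, and that their orders agree on $R$. The sets $f(\gamma,\gamma')$, with $\gamma,\gamma'\in R$, have a countable union, so we may also assume that $R$ is closed in each condition. Choose among them $p$ and $q$ satisfying ($\Delta$1)--($\Delta$3).

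Endow $r=p\cup q$ with the transitive closure of ${\preceq_p}\cup{\preceq_q}$. This is a partial order satisfying (1) and restricting to the given orders on $p$ and $q$. Any relation between a point of $p\setminus R$ and a point of $q\setminus R$ passes through a point of $R$. For $x\in q\setminus R$ we thus have $h_r(x,p)=h_q(x,R)<m(x)$. Hence $p$ is strong in $r$, and by symmetry so is $q$.

It remains to verify (2) for $r$. Let $S$ be closed in $r$ and let $x\in r\setminus S$. By symmetry we may assume that $x\in p$. If $S\subset p$, then $h_r(x,S)=h_p(x,S)<m(x)$. Otherwise, let $\eta$ be the largest ordinal in $S\setminus p$ and set
\[S'=(S\cap p)\cup(R\cap\eta).\]

We claim that $S'$ is closed in $p$. Since $S\cap p$ is closed in $p$, it is enough to consider distinct $\gamma\in R\cap\eta$ and $\xi\in S'$. If $\xi\in R$, then $f(\gamma,\xi)\cap p\subset R\cap\gamma\subset S'$. If $\xi\not\in R$, then $\xi\in S$, and ($\Delta$2) gives $f(\gamma,\xi)\cap p\subset f(\xi,\eta)\cap p\subset S\cap p$. This proves the claim.

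Next we show that
\begin{equation}\label{eq:root}
h_r(\gamma,S)<m(\gamma),\quad\text{for all $\gamma\in S'\setminus S$}.
\end{equation}
Such a $\gamma$ belongs to $R\cap\eta$. There is no $\xi\in S\setminus q$ with $\gamma<\xi$, for otherwise ($\Delta$1) would give $\gamma\in f(\xi,\eta)\cap r\subset S$. Hence $h_r(\gamma,S)=h_q(\gamma,S\cap q)$, and \eqref{eq:root} follows because $S\cap q$ is closed in $q$.

If $x\in S'$, we are done by \eqref{eq:root}. Suppose that $x\not\in S'$. If $\xi\in S$ and $x\preceq_r\xi$, then either $\xi\in S\cap p$, or there is $\gamma\in R$ with $x\preceq_r\gamma\prec_r\xi$ and $\xi\le\eta$. So \eqref{eq:through} applies to $S'$, and together with \eqref{eq:root} it gives
\[h_r(x,S)\le\sum_{\gamma\in M_p(x,S')}m(\gamma)=h_p(x,S')<m(x).\qedhere\]
\end{proof}

We need three ways of extending a condition.
\begin{lem}\label{thm:extend}
Let $p\in\mathbb P$.
\begin{itemize}
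\item[(a)] Every $\xi\in\omega_2$ belongs to some extension of $p$.
\item[(b)] There is $\varepsilon(p)>0$ with the following property. If $\gamma\in p$, $\xi>\max p$, $t(\xi)$ properly extends $t(\gamma)$ and $m(\xi)<\varepsilon(p)$, then there is $q\le p$ containing $\xi$ with $\{x\in p:x\preceq_q\xi\}=\{x\in p:x\preceq_p\gamma\}$.
\item[(c)] If $q\le p$, $x\in q\setminus p$ and $n\in\omega\setminus q$, then there is $r\le q$ containing $n$ with $\{y\in p:n\preceq_ry\}=\{y\in p:x\preceq_qy\}$.
\end{itemize}
\end{lem}
\begin{proof}
For (a), if $\xi\not\in p$, add $\xi$ as a point incomparable with all the others.

For (b), take $\varepsilon(p)>0$ not exceeding any of the finitely many positive numbers $m(x)-h_p(x,S)$, with $S$ closed in $p$ and $x\in p\setminus S$. Let $q=p\cup\{\xi\}$, where $\xi$ is a maximal point whose strict predecessors are the points $x\preceq_p\gamma$. We have $h_q(\xi,S)=0$ for all $S\subset p$; in particular, $p$ is strong in $q$. If $S$ is closed in $q$ and $x\in p\setminus S$, then $S\cap p$ is closed in $p$ and
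\[h_q(x,S)\le h_p(x,S\cap p)+m(\xi)<m(x).\]

For (c), let $A=M_q(x,p)$. Let $r=q\cup\{n\}$, where $n$ is a minimal point and $n\prec_ry$ if and only if $a\preceq_qy$ for some $a\in A$. The elements of $A$ have nonempty types, so (1) holds. If $S$ is strong in $q$, then \eqref{eq:through} gives
\[h_r(n,S)\le\sum_{a\in A}h_q(a,S)\le\sum_{a\in A}m(a)=h_q(x,p)<m(x)\le1=m(n).\]
This applies to $S=q$ and to every closed subset of $r$ not containing $n$. Finally, $h_r(y,S)=h_q(y,S\cap q)$ for all $y\in q$ and $S\subset r$. So $r$ is a condition as required.
\end{proof}

Let $G$ be $\mathbb P$-generic. By Lemma~\ref{thm:extend}(a), the conditions in $G$ define a partial order $\preceq$ on $\omega_2$, which is well-founded by (1). We drop the subscripts from $M$ and $h$ when they refer to this order. For every $p\in G$ and $x\in\omega_2$ we have
\begin{equation}\label{eq:generic}
h(x,p)\le m(x),\quad\text{with strict inequality if $x\not\in p$}.
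\end{equation}
Set $U_\xi=\{x\in\omega_2:x\preceq\xi\}$ and let $\mathfrak A$ be the algebra of subsets of $\omega_1$ generated by the sets $U_\xi\cap\omega_1$, $\xi\in\omega_2$.

We identify subsets of $\omega_2$ with points of $2^{\omega_2}$. Then $\St(\mathfrak A)$ is homeomorphic to the closure $Z$ of the set of points
\[z_x=\{\xi\in\omega_2:x\preceq\xi\},\quad x\in\omega_1.\]
Every $z\in Z$ is upward closed for $\preceq$. For $s\in\omega^{<\omega}$, consider the downward closed set $\Gamma_s=\{\xi\in\omega_2:t(\xi)\subset s\}$ and the continuous image
\[Z_s=\{z\cap\Gamma_s:z\in Z\}\]
of $Z$. In what follows, $\operatorname{Min}z$ denotes the set of $\preceq$-minimal elements of a set $z$. A point $z\in Z_s$ is determined by $\operatorname{Min}z$.

\begin{lem}\label{thm:scattered}
For every $s\in\omega^{<\omega}$, the space $Z_s$ is scattered, and $\operatorname{Min}z$ is finite for all $z\in Z_s$.
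\end{lem}
\begin{proof}
Let $z\in Z_s$ and let $u$ be a finite subset of $\operatorname{Min}z$. Take $p\in G$ containing $u$ and $x\in\omega_1$ with $z\cap p=z_x\cap\Gamma_s\cap p$. Since $\Gamma_s$ is downward closed, $u\subset M(x,p)$. By \eqref{eq:generic}, the masses of the elements of $u$ add up to at most $1$. The mass of each element of $\Gamma_s$ is a positive integer multiple of $m(s)$. Hence $\operatorname{Min}z$ is finite, and the function
\[\lambda(z)=\sum_{\xi\in\operatorname{Min}z}m(\xi)\]
takes only finitely many values on $Z_s$.

Let $F$ be a nonempty subset of $Z_s$. Choose $z\in F$ at which $\lambda$ is largest, and $p\in G$ containing $\operatorname{Min}z$. Suppose that $z'\in F$ and $z'\cap p=z\cap p$. Then
\[\operatorname{Min}z=\operatorname{Min}(z'\cap p)\subset\bigcup_{x\in\operatorname{Min}z'}M(x,p),\]
and therefore
\[\lambda(z)\le\sum_{x\in\operatorname{Min}z'}h(x,p)\le\lambda(z')\le\lambda(z).\]
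By the strict inequality in \eqref{eq:generic}, we must have $\operatorname{Min}z'\subset p$. So $\operatorname{Min}z'=\operatorname{Min}(z'\cap p)=\operatorname{Min}z$, that is, $z'=z$. Thus $z$ is isolated in $F$.
\end{proof}

Let $g_\xi\in C(Z)$ be the characteristic function of $\{z\in Z:\xi\in z\}$. Given a signed Radon measure $\mu$ on $Z$, let $\mu^s$ be its image on $Z_s$. A Radon measure on a scattered compact space is concentrated on its countable set of atoms \cite{Rudin}. Hence
\[N(\mu)=\bigcup\big\{\operatorname{Min}z:\text{$s\in\omega^{<\omega}$ and $z$ is an atom of $\mu^s$}\big\}\]
is a countable subset of $\omega_2$.

\begin{lem}\label{thm:formula}
Let $\mu$ be a signed Radon measure on $Z$. Assume either that $t(\xi)=s$, or that $t(\xi)=s\conc j$ and $\xi\not\in N(\mu)$. Then
\[\mu(g_\xi)=\mu^s\big(\{z\in Z_s:U_\xi\cap\operatorname{Min}z\ne\emptyset\}\big).\]
\end{lem}
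\begin{proof}
A point $z\in Z_s$ meets $U_\xi$ if and only if $\operatorname{Min}z$ does. If $t(\xi)=s$, this happens exactly when $\xi\in z$, which settles the first case. In the second case, let $z$ be an atom of $\mu^{s\conc j}$. Then $\xi\not\in\operatorname{Min}z$, and all strict predecessors of $\xi$ lie in $\Gamma_s$. So $\xi\in z$ if and only if $z\cap\Gamma_s$ meets $U_\xi$. The formula follows, because $\mu^{s\conc j}$ is concentrated on its atoms and $\mu^s$ is its image under $z\mapsto z\cap\Gamma_s$.
\end{proof}

The next proof explains the choice of masses. An ordinal of sufficiently small mass can be made to imitate any given ordinal on a given finite set.

\begin{lem}\label{thm:steady}
The closed linear span $X$ of $\{g_\xi:\xi\in\omega_2\}$ in $C(Z)$ is steady.
\end{lem}
\begin{proof}
Suppose that a condition $p$ forces that $(\dot X_\alpha)_{\alpha\in\omega_1}$ is an exhaustion of $X$ by proper subspaces. By the Hahn--Banach Theorem, there are names $\dot\mu_\alpha$ for measures on $Z$ and $\dot\gamma_\alpha$ for ordinals such that $p$ forces that $\dot\mu_\alpha$ vanishes on $\dot X_\alpha$ and $\dot\mu_\alpha(g_{\dot\gamma_\alpha})=1$. By ccc, there is $\delta\in\omega_2$ such that $p$ forces $N(\dot\mu_\alpha)\subset\delta$, for all $\alpha\in\omega_1$.

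For each $\alpha$, choose $p_\alpha\le p$ and $\gamma_\alpha\in p_\alpha$ such that $p_\alpha$ forces $\dot\gamma_\alpha=\gamma_\alpha$ and, writing $s_\alpha=t(\gamma_\alpha)$,
\begin{equation}\label{eq:tail}
\big\vert\dot\mu_\alpha^{s_\alpha}\big\vert\big(\{z\in Z_{s_\alpha}:\operatorname{Min}z\not\subset p_\alpha\}\big)<1.
\end{equation}
To do this, first decide $\dot\gamma_\alpha$. By Lemma~\ref{thm:scattered}, it is forced that \eqref{eq:tail} holds with some finite set in place of $p_\alpha$. Decide such a set, and then extend the condition so that it contains this set and $\gamma_\alpha$.

There are an uncountable set $\Lambda\subset\omega_1$, a sequence $s$ and $j\in\omega$ such that $s_\alpha=s$ and $m(s\conc j)<\varepsilon(p_\alpha)$, for all $\alpha\in\Lambda$. Pick $\xi\in\omega_2$ of type $s\conc j$ which is greater than $\delta$ and than every element of $\bigcup_{\alpha\in\omega_1}p_\alpha$. Using ccc again, find $\beta\in\omega_1$ such that $p$ forces $g_\xi\in\dot X_\beta$.

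Now fix $\alpha\in\Lambda$ with $\alpha\ge\beta$, so that $p$ forces $\dot\mu_\alpha(g_\xi)=0$. By Lemma~\ref{thm:extend}(b), some $q\le p_\alpha$ forces $U_\xi\cap p_\alpha=U_{\gamma_\alpha}\cap p_\alpha$. Lemma~\ref{thm:formula} expresses $\dot\mu_\alpha(g_\xi)$ and $\dot\mu_\alpha(g_{\gamma_\alpha})$ as the $\dot\mu_\alpha^s$-measures of two subsets of $Z_s$, and $q$ forces that their symmetric difference is contained in the set appearing in \eqref{eq:tail}. Thus $q$ forces
\[1=\vert\dot\mu_\alpha(g_\xi)-\dot\mu_\alpha(g_{\gamma_\alpha})\vert<1,\]
which is absurd.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{thm:algebra}]
By Lemma~\ref{thm:ccc}, $\mathbb P$ preserves cardinals, and clearly $\vert\mathfrak A\vert\le\omega_2$. For $x\in\omega_1$ we have $U_x=\{x\}$, which gives (i).

Let $a\in\mathfrak A$ be infinite. Take $p\in G$ such that $a$ is a Boolean combination of the sets $U_\xi\cap\omega_1$, $\xi\in p$. Pick $x\in a\setminus p$ and $q\in G$ with $q\le p$ and $x\in q$. Lemma~\ref{thm:extend}(c) applies to every extension of $q$, so by genericity there is $n\in\omega$ with $z_n\cap p=z_x\cap p$. Then $n\in a$, which gives (ii).

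Finally, by the Stone--Weierstrass Theorem, the Banach algebra $C(Z)$ is generated by the constants and the space $X$ of Lemma~\ref{thm:steady}. Condition (iii) follows from Corollary~\ref{thm:generated}.
\end{proof}

\end{document}
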